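\documentclass[11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\def\mmHg{$\mathrm{m^{2}Hg}$}
\def\cL{\mathcal{L}}

\title{Spherical collapse and universal horizons in minimal Ho\v{r}ava gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Minimal Ho\v{r}ava gravity with preferred slices of constant mean curvature ($\mathrm{m^2Hg}$) departs from general relativity when the mean curvature depends on time. Jacobson and Pulakkat found that in this regime a thin dust shell contracts to a point, after which the evolution is undetermined, and they asked whether a universal horizon hides this breakdown. We prove that it does. If the lapse is required to be bounded at infinity, all shell data on a slice extending to infinity have a unique evolution for infinite cosmic time. This holds for every coupling $c_\theta>-2$, with the back-reaction of the shell and the aether included exactly. The shell radius is bounded away from zero, and the curvature off the shell is uniformly bounded. Either the shell expands without limit, or the slices accumulate on a regular universal horizon while the exterior tends to a Schwarzschild black hole. In the second case the collapse fixes the function that was previously undetermined, and the mass follows an explicit law, $M=M_\infty[1+\frac{3\sqrt3}{8}c_\theta M_\infty H+\dots]$, where $H$ is the Hubble rate. We also show that, in the earlier solution, the slices on which the shell approaches a point do not extend to infinity.}

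\begin{document}
\maketitle

\section{Introduction}

Ho\v{r}ava gravity \cite{Horava} equips spacetime with a preferred spacelike foliation. Its low energy action has three couplings beyond the gravitational constant, two of which are tightly bounded by observation \cite{GSS}. Setting those two to zero leaves only the coupling $c_\theta$ of the expansion of the unit normal, or aether. Jacobson and Pulakkat \cite{JP} argued that the leaves must then be required to have constant mean curvature $K$, and named the resulting theory \mmHg. It is equivalent to the cuscuton with a quadratic potential \cite{Afshordi,BCCGS}. If $K$ is also constant in time, the field equations are those of general relativity (GR). In an expanding universe $K$ generally varies, and the elliptic equation for the lapse then transmits physical influences instantaneously.

In such a theory, a singularity anywhere on a leaf threatens predictability everywhere on it. To test this, Ref.~\cite{JP} studied a thin dust shell with a homogeneous interior. The shell was found to contract to a point at a finite preferred time, beyond which the solution contained an arbitrary function. This was taken as evidence against the theory. The authors noted, however, that they had not determined the asymptotic structure of their solution. They left open whether a universal horizon \cite{BJS,BS,BCS} forms first, that is, whether the leaves that account for the whole history of distant observers stop short of a regular final leaf.

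Universal horizons have been found in collapse when the aether does not modify the Einstein equation. Saravani, Afshordi and Mann \cite{SAM} treated a thin shell with the aether back-reaction neglected. They analyzed $K=0$ and argued that a small varying $K$ behaves similarly. The collapse solutions of Refs.~\cite{FHB,DMMP,JMM} have time independent $K$, so they are solutions of GR in a particular slicing. Their late time behaviour is that familiar from maximal and constant mean curvature slicings of the Schwarzschild spacetime \cite{Estabrook,BOM,MOM09}. (For recent simulations in a related Lorentz-violating setting see \cite{AVB}.) With varying $K$ and back-reaction, the local vacuum solutions are known, and contain free functions of time \cite{LP}. As far as we know, the global problem in this regime has not been solved.

Here we solve it for the model of Ref.~\cite{JP}, and reach the opposite conclusion about predictability. Two observations are responsible. First, a homogeneous interior is an implicit boundary condition on the lapse, and it makes the lapse grow without bound at infinity. The solution that approaches a Friedmann universe is a different one. Second, whatever the boundary condition, the constraints allow a leaf to extend to infinity only if the shell radius exceeds a positive lower bound.

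From these we prove that the evolution with a bounded lapse is unique and regular for all cosmic time, with no assumption that the coupling, the mass or the Hubble rate is small. Every shell that does not escape to infinity forms a regular universal horizon. The free function of Ref.~\cite{JP} then approaches a definite function of the mass and the Hubble rate, with an exponentially small error. The obstruction to contracting a body to a point extends to any matter obeying the dominant energy condition.

The plan of the paper is the following. Section \ref{sec:field} gives the field equations, and section \ref{sec:collapse} reduces the shell problem to two ordinary differential equations. Section \ref{sec:cauchy} establishes the global evolution and compares it with the solution of Ref.~\cite{JP}. Section \ref{sec:late} treats the universal horizon and the mass of the black hole. Two supporting calculations are given in appendices.

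\section{Field equations and constraints}\label{sec:field}

\subsection{Minimal Ho\v{r}ava gravity}

We use signature $({+}{-}{-}{-})$, set the gravitational constant in the action to one, and take the bare cosmological constant to vanish. The aether $u^a$ has expansion $3H=-K$, which is constant on each leaf. Define
\begin{equation}
b=1+\frac{c_\theta}{2},\qquad \kappa=bH^2,\qquad \Gamma(r)=\sqrt{1+\kappa r^2}\,.
\end{equation}
As in \cite{JP}, we assume $b>0$. The equation for the foliation holds automatically when $H$ is constant on the leaves. What remains is the Einstein equation, with the aether contributing as a perfect fluid \cite{JP},
\begin{equation}\label{fluid}
8\pi\rho_u=-3(b-1)H^2,\qquad 8\pi P_u=(b-1)(3H^2+2\dot H)\,.
\end{equation}
An overdot denotes the derivative along $u^a$. The empty Friedmann solution has $H=1/t$, unit lapse, and hyperbolic leaves of curvature $-\kappa$.

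\subsection{Spherical symmetry}

Let $t$ label the leaves and let $l$ be proper radial distance on them, so that
\begin{equation}\label{metric}
ds^2=N^2dt^2-(dl+Xdt)^2-r^2d\Omega^2,\qquad u=N^{-1}(\partial_t-X\partial_l)\,.
\end{equation}
A prime denotes $\partial_l$, and a subscript $t$ denotes $\partial_t$. The radial and tangential expansion rates can be written as
\begin{equation}\label{rates}
k_\parallel=-\frac{X'}{N}=H-\frac{2C}{r^3},\qquad k_\perp=\frac{\dot r}{r}=H+\frac{C}{r^3}\,,
\end{equation}
which defines $C$. We define $m$ and $M$ by
\begin{equation}\label{W}
r'^2=W:=1-\frac{2m}{r}+\kappa r^2+\frac{C^2}{r^4},\qquad M=m+HC\,.
\end{equation}
The Misner--Sharp energy is then $E=M-\frac12(b-1)H^2r^3$.

Suppose the matter has energy density $\rho$, radial momentum density $j$, radial pressure $P$ and stress trace $S$ in the aether frame. The four independent Einstein equations are
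\begin{align}
C'&=4\pi r^3 j\,,\label{mom}\\
2rr''&=1-r'^2+3\kappa r^2-\frac{3C^2}{r^4}-8\pi\rho r^2\,,\label{ham}\\
N''+\frac{2r'}{r}N'&=\Big[3\kappa+\frac{6C^2}{r^6}+4\pi(\rho+S)\Big]N+3bH_t\,,\label{ray}\\
\ddot r-\frac{r'N'}{N}&=-\frac{E}{r^2}-4\pi r(P_u+P)\,.\label{rad}
\end{align}
These are the two constraints, the Raychaudhuri equation and the radial equation, with \eqref{fluid} substituted.\footnote{The coefficients in \eqref{ray} differ from those displayed in section 4.2 of \cite{JP}, an equation that does not enter their shell calculation. As a check, the empty Friedmann universe solves \eqref{ray}.}

We consider expanding leaves and choose $t=1/H$, so that
\begin{equation}\label{time}
bH_t=-\kappa,\qquad \kappa_t=-2H\kappa\,.
\end{equation}
We shall see in section \ref{sec:lapse} that a bounded positive lapse forces $H$ to decrease, so this choice loses nothing.

In vacuum the constraints say that $C$ and $m$ depend only on $t$, and that
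\begin{equation}\label{profile}
r''=\tfrac12\partial_rW=\frac{m}{r^2}+\kappa r-\frac{2C^2}{r^5}\,.
\end{equation}
Equation \eqref{ray} becomes
\begin{equation}\label{lapse}
\cL N:=-N''-\frac{2r'}{r}N'+VN=3\kappa,\qquad V=3\kappa+\frac{6C^2}{r^6}\,.
\end{equation}
It has the first integral
\begin{equation}\label{J}
J=r^2(r'N'-r''N+\kappa r)\,,
\end{equation}
since \eqref{profile} gives $J'=r^2r'(3\kappa-\cL N)$. Using $\ddot r=(H_tr+C_t/r^2)/N+rk_\parallel k_\perp$, the radial equation \eqref{rad} reduces to
\begin{equation}\label{JC}
J=C_t\,.
\end{equation}
Finally, the Einstein equations imply the vacuum relation $\dot E=-4\pi r^2P_u\dot r$, which gives the mass law of \cite{JP},
\begin{equation}\label{mass}
M_t=-(b-1)CH_t\,.
\end{equation}

\section{Spherical collapse}\label{sec:collapse}

We place a dust shell of rest mass $\mu>0$ at $l=0$, with vacuum on both sides and a regular center.\footnote{Our $\mu$ is the $\mu/8\pi$ of \cite{JP}, our $p$ below is their $\chi^l$, and $M$ and $C$ are the same as theirs.} The lapse is positive. The functions $N$, $X$ and $r$ are continuous, and are smooth up to the shell on either side, so the foliation has no kink. We write
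\begin{equation}
R=r(t,0),\qquad n=N(t,0),\qquad s=\Gamma(R)\,.
\end{equation}
The subscripts $-$ and $+$ denote inner and outer limits at the shell, and $[f]=f_+-f_-$.

\subsection{Interior solution}

Regularity at the center requires $C=m=0$ inside. Hence $r'=\Gamma(r)$, and the interior of each leaf is a hyperbolic ball. The regular solution of $\cL N=0$ is proportional to $r'$, so the general regular lapse is
\begin{equation}\label{Nin}
N=1-(1-n)\frac{\Gamma(r)}{s},\qquad N'_-=-(1-n)\frac{\kappa R}{s}\,.
\end{equation}
The interior spacetime is homogeneous only if $n=1$, which is the case considered in \cite{JP}. We leave $n(t)$ open for now.

\subsection{Exterior solution}\label{sec:ext}

Outside the shell, the profile $r(l)$ of a leaf obeys \eqref{W} and \eqref{profile}. This is the zero energy motion of a particle in the potential $-W/2$. The function
\begin{equation}\label{F}
F(r)=rW=r-2m+\kappa r^3+\frac{C^2}{r^3}
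\end{equation}
is strictly convex, so $W$ is negative on at most one interval. In particular there are no oscillating profiles. A profile either reaches $r=\infty$, or ends at $r=0$, or tends to (or sits at) a double root of $F$.

We call a leaf \emph{admissible} if it reaches $r=\infty$. On an admissible leaf, either $r'_+\ge0$ and $r$ increases outside the shell, or $r'_+<0$ and $r$ first decreases to a single throat $r_0$, where $F=0$ and $\partial_rF>0$. Since $W>0$ for $r>2m$, a leaf is admissible exactly when it passes some radius larger than $2m$ with $r'>0$. Admissibility is therefore an open condition.

Where $r'>0$ out to infinity, \eqref{J} can be integrated to give
\begin{equation}\label{Nout}
N=r'\left\{\alpha(t)+\int_r^\infty\Big(\kappa x-\frac{J}{x^2}\Big)\frac{dx}{W(x)^{3/2}}\right\}.
\end{equation}
Quadratures of this kind appear in \cite{MOM09,LP}. Because $\Gamma(r)\int_r^\infty\kappa x\,\Gamma(x)^{-3}dx=1$, we have
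\begin{equation}\label{asym}
N=\alpha r'+1+o(1),\qquad r'\sim\sqrt\kappa\,r\qquad(r\to\infty)\,.
\end{equation}
The lapse is thus bounded if and only if $\alpha=0$, and in that case it tends to 1. The geometry of the leaves and the aether stress tensor then approach those of the empty Friedmann universe, and $t$ is cosmic time. This is the boundary condition we shall impose.

\subsection{Junction conditions}

The four-velocity of the shell and its outward unit normal are
\begin{equation}
\chi=\gamma u+p\,\partial_l,\qquad \xi=p\,u+\gamma\,\partial_l,\qquad \gamma=\sqrt{1+p^2}\,,
\end{equation}
and $X(t,0)=np/\gamma$. The aether stress tensor is continuous, so it exerts no net force on the shell and transfers no energy to it. The junction conditions are therefore the usual ones for dust \cite{Israel,JP}: $\mu$ is constant, and
\begin{equation}\label{israel}
[\chi(r)]=0,\qquad[\xi(r)]=-\frac{\mu}{R},\qquad a_\pm=\pm\frac{\mu}{2R^2}\,.
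\end{equation}
Here $a=(p_t+\gamma N')/n+pk_\parallel$ is the outward proper acceleration of the shell.

The first two conditions give $[r']=-\mu\gamma/R$ and $[\dot r]=\mu p/R$. With \eqref{rates} and \eqref{W}, the exterior data are
\begin{equation}\label{data}
r'_+=s-\frac{\mu\gamma}{R},\qquad C=\mu Rp,\qquad m=\mu s\gamma-\frac{\mu^2}{2R}\,.
\end{equation}
The difference of the acceleration conditions gives
\begin{equation}\label{Njump}
[N']=qn,\qquad q=\frac{\mu(1+2p^2)}{\gamma R^2}>0\,.
\end{equation}
The whole leaf is determined by $(t,R,p)$, and we call these data admissible when the leaf is. For example, they are admissible whenever $\mu s\gamma<R/2$, since then $r'_+>0$ and $R>2m$.

\subsection{Collapse evolution equations}

Evaluating $r_t=N\dot r+Xr'$ and the acceleration condition on the inner side, we obtain
\begin{equation}\label{ode}
R_t=n\Big(HR+\frac{sp}{\gamma}\Big),\qquad
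p_t=(1-n)\frac{\gamma\kappa R}{s}-n\Big(Hp+\frac{\mu}{2R^2}\Big)\,.
\end{equation}
For $n=1$ these are the equations of \cite{JP}.

Conversely, take an admissible solution of \eqref{ode} with any smooth $n(t)$. Construct $r$ from \eqref{profile} and \eqref{data}, $N$ from \eqref{lapse}, \eqref{Nin} and \eqref{Njump}, and $X$ from the first equation in \eqref{rates}. Appendix \ref{app:A} shows that the result satisfies all the field equations and junction conditions, provided $N>0$. It remains to determine $n$ and to follow the solutions of \eqref{ode}.

\section{Cauchy problem}\label{sec:cauchy}

From here on, $B$ and $\delta$ denote positive constants that are independent of $t$ and $l$ and may change from line to line. The initial Hubble rate is $H_0=1/t_0$.

\subsection{Bounds from the constraints}\label{sec:bounds}

On the exterior of an admissible leaf,
\begin{equation}\label{key}
|r'|+\frac{|C|}{r^2}\le\Gamma(r)\,.
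\end{equation}
This is an analogue of the bounds on optical scalars found in GR by Malec and \'O Murchadha \cite{MOM94,IMOM}. By \eqref{W}, it is equivalent to the pair of inequalities
\begin{equation}\label{pair}
|C|\le r^2\,\Gamma(r),\qquad |C|\le \frac{mr}{\Gamma(r)}\,.
\end{equation}
Both persist as $r$ increases, so we need only check them at the smallest exterior radius.

If $r'_+\ge0$, that radius is $R$, and $\mu\gamma\le sR$. The first inequality follows from $C=\mu Rp$. The second follows from
\[
m-\frac{s|C|}{R}=\mu s(\gamma-|p|)-\frac{\mu^2}{2R}\ge\frac{\mu s}{2\gamma}-\frac{\mu^2}{2R}\ge0\,.
\]
If instead there is a throat, then $\partial_rF(r_0)>0$ says that $3C^2/r_0^4<1+3\kappa r_0^2$, which gives the first inequality. The second follows from $2m/r_0=\Gamma^2+C^2/r_0^4\ge2\Gamma|C|/r_0^2$. This proves \eqref{key}.

Evaluating \eqref{key} at the shell with \eqref{data}, we find
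\begin{equation}\label{Rbound}
\boxed{\;2R\sqrt{1+\kappa R^2}\;\ge\;\mu\,(\gamma+|p|)\;\ge\;\mu\;}
\end{equation}
so the shell cannot be arbitrarily small on an admissible leaf. Equations \eqref{W} and \eqref{key} also give
\begin{equation}\label{mbound}
m\le r\,\Gamma(r)^2
\end{equation}
throughout the exterior.

To keep the throat from shrinking we need a lower bound on $m$. If $r'_+\ge0$, then $m\ge\mu s(\gamma-1/2\gamma)\ge\mu/2$. Thus $m<\mu/2$ implies that there is a throat, in which case $0<r_0\le2m$ and, by \eqref{pair}, $|C|\le2m^2$. In particular $m$ is always positive.

Now follow any admissible solution of \eqref{ode}, and let $m_1=\min\{\mu/2,\,1/(4H_0),\,m(t_0)\}$. While $m<m_1$ we have $|HC|\le m/2$, so $m/2\le M\le3m/2$. The mass law \eqref{mass} then gives $|(1/M)_t|\le8|b-1||H_t|$. Integrating from the last time at which $m=m_1$, we conclude that
\begin{equation}\label{mlower}
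\frac1m\le\frac{3}{m_1}+12|b-1|H_0
\end{equation}
at all times. Together with \eqref{mbound}, this yields a constant $r_{\min}>0$ such that
\begin{equation}\label{rmin}
r\ge r_{\min}\quad\text{on and outside the shell.}
\end{equation}
It follows that $|r'|/r$, $|C|/r^3$, $|M|/r^3$ and $V$ are uniformly bounded in the exterior. So is $q$, since $q\le2\mu\gamma/R^2\le4s/R$. None of these bounds depends on the choice of $n(t)$.

\subsection{The lapse}\label{sec:lapse}

Fix an admissible leaf. The lapse is determined by $n$ through \eqref{Nin}, \eqref{Njump} and \eqref{lapse}, and depends affinely on it. Evaluating \eqref{J} and \eqref{Nout} at a fixed large radius shows that $\alpha=\alpha_0+\alpha_1n$, where $\alpha_0$ and $\alpha_1$ are smooth functions of $(t,R,p)$.

The coefficient $\alpha_1$ belongs to the solution $\varphi$ of $\cL\varphi=0$ that equals $\Gamma(r)/s$ inside and satisfies $[\varphi']=q\varphi$. This solution is positive and increasing, because $(r^2\varphi')'=r^2V\varphi$ and $q>0$. If $\alpha_1\le0$, the homogeneous version of \eqref{Nout} would make $\varphi$ tend to $0$ or $-\infty$. Hence $\alpha_1>0$. There is therefore exactly one bounded lapse, and its value at the shell,
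\begin{equation}\label{n}
n=n(t,R,p)=-\alpha_0/\alpha_1\,,
\end{equation}
is a smooth function on the open set of admissible data.

To bound $N$ we use the maximum principle. Suppose that $f$ is continuous and regular at the center, that $\cL f\ge0$ off the shell, that $[f']\le qf$ at the shell, and that $f$ has a nonnegative limit at infinity. Then $f\ge0$. Indeed, a negative minimum off the shell would give $\cL f<0$, and one at the shell would give $[f']\ge0>qf$. Taking $f=1-N$ shows that $N\le1$.

For a lower bound, let $\bar q\ge q$, and let $r_{\min}$ be a lower bound for $r$ in the exterior. Set $y=1$ for $l\le0$ and
\[
y=1+\bar q\,r_{\min}\big(1-e^{-l/r_{\min}}\big)\qquad(l\ge0)\,.
\]
Then $[y']=\bar q$, and $y$ and $\cL y$ are bounded above. For small enough $\epsilon>0$ the principle applies to $f=N-\epsilon\kappa y$. Thus
\begin{equation}\label{Nbounds}
\epsilon\kappa\le N\le1\,.
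\end{equation}
By section \ref{sec:bounds}, $\epsilon$ can be chosen independent of time along any admissible solution.

With an arbitrary label $t$ for the leaves, the source in \eqref{lapse} is $-3bH_t$. The bounded lapse is then $-H_t/H^2$ times the one just found. It is positive only if $H_t<0$, as claimed below \eqref{time}.

\subsection{Global evolution}\label{sec:global}

With \eqref{n} inserted, \eqref{ode} is a closed system with a smooth right hand side. It has a unique maximal admissible solution, defined on some interval $[t_0,t_*)$. We now show that $t_*=\infty$.

Suppose that $t_*$ is finite. Since $|R_t|\le HR+s$, the radius is bounded above. By \eqref{Rbound} it is bounded away from zero, and $p$ is bounded. The right hand sides of \eqref{ode} are then bounded, so $(R,p)$ has a limit at $t_*$. The only remaining danger is that the limit is not admissible.

Choose a constant $r_1$ larger than both $R$ and $4m$ throughout the interval. Let $L(t)$ be the proper distance from the shell to the exterior sphere $r=r_1$, where $r'\ge1/\sqrt2$. Differentiating $r(t,L(t))=r_1$ and using \eqref{rates} gives
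\begin{equation}\label{L}
L_t=-\frac{np}{\gamma}+\int_0^LNk_\parallel\,dl-\frac{Nrk_\perp}{r'}\bigg|_{r=r_1}.
\end{equation}
The expansion rates are bounded and $N\le1$, so $L_t\le B(1+L)$. Hence $L$ stays bounded.

On $[0,L]$ the profiles lie between $r_{\min}$ and $r_1$, where \eqref{profile} is a regular equation. By continuous dependence on its data, the limiting profile also reaches $r_1$ with $r'>0$. It is therefore admissible and the solution extends past $t_*$, which is a contradiction.

The curvature is controlled as well. Off the shell, the Weyl tensor is determined by $M/r^3$, and the Ricci tensor by $H^2$ and $\dot H$. The last of these could diverge where the lapse collapses. However, \eqref{Nbounds} gives $|\dot H|=\kappa/(bN)\le1/(b\epsilon)$. We have established the following.\footnote{The proof also covers open universes with a bare cosmological constant $\Lambda>0$. One sets $\kappa=bH^2-\Lambda/3>0$ and defines $t$ by $bH_t=-\kappa$. Equations \eqref{time}--\eqref{mass} are then unchanged.}

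\begin{result}\label{R1}
For any $c_\theta>-2$ and $\mu>0$, admissible shell data at $t_0$ have exactly one evolution whose leaves are admissible and carry a bounded lapse. It exists for all cosmic times $t\ge t_0$. The shell radius satisfies \eqref{Rbound} and the lapse satisfies \eqref{Nbounds}. The surface density of the shell is uniformly bounded. Away from the shell, so are the aether frame components of the extrinsic curvature and of the Riemann tensor.
\end{result}

\subsection{Collapse with a homogeneous interior}\label{sec:homog}

We can now identify what happens in the solution of \cite{JP}, for which $n=1$. In that case $N-1$ vanishes at the shell and has outer slope $q>0$. In the exterior it obeys
\[
(r^2N')'=r^2\Big[V(N-1)+\frac{6C^2}{r^6}\Big]\,.
\]
The lapse therefore increases outward from 1 and cannot tend to 1. By \eqref{asym}, $\alpha>0$, and $N$ grows in proportion to $r$. The solution does not obey the Friedmann boundary condition.

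Suppose that such a solution starts from admissible data and reaches $R=0$ at time $t_f$. The bound \eqref{Rbound} does not depend on $n$, so admissibility is first lost at some time $t_*<t_f$, with $R(t_*)>0$. Then $L\to\infty$ as $t\to t_*$, since otherwise the limit would be admissible by the argument above. Let $N_1\ge1$ be the lapse at $r=r_1$. It is the maximum of $N$ on $[0,L]$, so \eqref{L} gives $L_t\le BN_1(1+L)$. Consequently
\begin{equation}
\int_{t_0}^{t_*}N_1\,dt=\infty\,.
\end{equation}
On every sufficiently large sphere, the accumulated lapse thus diverges while the shell still has a nonzero radius.

The last stage of the motion confirms this. It was found in \cite{JP} that $p\sim-\mu/2R$ and $C\to-\mu^2/2$, with $M$ finite. Equation \eqref{data} then gives
\begin{equation}
r'_+\sim-\frac{\mu^2}{2R^2}<0\,.
\end{equation}
Moreover $W>0$ on $(0,R]$ once $2|m|R^3<C^2$. On these leaves $r$ \emph{decreases} outside the shell, all the way to $r=0$. The constraint \eqref{W} fixes only $r'^2$, and the junction condition selects the branch that does not lead to infinity. The leaves used in \cite{JP} to continue past $t_f$, on which $r$ increases away from a central singularity, are therefore not a continuation of the leaves occupied by the shell.

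\subsection{Other matter}\label{sec:other}

The obstruction is not special to thin shells. Consider smooth, compactly supported matter with $\rho\ge|j|$, on a leaf that has a regular center and reaches infinity. Appendix \ref{app:B} shows that \eqref{key} holds on the whole leaf, now with $C$ and $m$ depending on $l$. Hence $m\le r\Gamma^2$ and $|C|\le mr$ on every sphere.

Let $R(t)$ be the surface radius of such a body, and suppose that its exterior value of $m$ is positive. Then $R$ cannot tend to zero on these leaves, at either finite or infinite $t$. If it did, we would eventually have $HR\le1/2$, and so $m/2\le M\le3m/2$. The mass law would give
\[
|(\ln M)_t|\le2|b-1|H^2R\,,
\]
whose right hand side is integrable. Thus $M$ would stay above a positive constant, contradicting $m\le R\,\Gamma(R)^2\to0$. This argument does not exclude other singularities of the matter, such as shell crossings or central singularities of zero mass.

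\section{Late time behaviour}\label{sec:late}

We return to the solutions of Result \ref{R1}. Note that $\kappa=b/t^2$ is integrable in time.

\subsection{Which shells collapse}

Define $\psi$ and $\zeta$ by $p=\sinh\psi$ and $\sqrt\kappa R=\sinh\zeta$. The equations of motion \eqref{ode} become
\begin{align}
\zeta_t&=-(1-n)H\tanh\zeta+n\sqrt b\,H\tanh\psi\,,\\
\psi_t&=(1-n)\sqrt b\,H\tanh\zeta-nH\tanh\psi-\frac{n\mu}{2\gamma R^2}\,,
\end{align}
and $R_t=nsZ$, where $Z=b^{-1/2}\tanh\zeta+\tanh\psi$.

For $b\ge1$, consider $Y=\psi+\sqrt b\,\zeta$. It obeys
\begin{equation}
Y_t=n\Big[(b-1)H\tanh\psi-\frac{\mu}{2\gamma R^2}\Big]\,,
\end{equation}
which is negative when $Y=0$. The condition $Y\le0$ is therefore preserved. It implies $Z\le0$, and hence $R_t\le0$.

For $b\le1$, the condition $Z\le0$ is itself preserved. At $Z=0$ we have $\zeta_t=-H\tanh\zeta$ and, since $0<n\le1$, $\psi_t<b^{-1/2}H\tanh\zeta$. Hence
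\[
Z_t<b^{-1/2}(1-b^{-1})H\tanh^3\zeta\le0\,.
\]

Next we show that an unbounded $R$ must tend to infinity. Otherwise there would be a radius $R_*$ and times $t_k\to\infty$ at which $R=R_*$ and $R_t\le0$, so that $p<0$. While $R\le2R_*$, \eqref{Rbound} confines $(R,p)$ to a fixed compact set. At late times \eqref{ode} then gives
\begin{equation}\label{pt}
p_t\le B\kappa-\delta n\,.
\end{equation}
With $\eta=\int_{t_k}^tn\,dt$, it follows that $p\le B/t_k-\delta\eta$. Thus $dR/d\eta=HR+sp/\gamma$ is at most $B/t_k$, and it is negative once $\eta$ exceeds a fixed multiple of $1/t_k$. The radius can increase by at most $B/t_k^2$. For large $k$ it never reaches $2R_*$ again, contrary to assumption.

\begin{result}\label{R2}
Either $R\to\infty$ or $R$ is bounded. It is bounded, and in fact nonincreasing from then on, if at some time
\begin{equation}
\begin{cases}R_t\le0&\text{for }-2<c_\theta\le0\,,\\[2pt]
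\operatorname{arsinh}p\le-\sqrt b\,\operatorname{arsinh}(\sqrt b\,HR)&\text{for }c_\theta\ge0\,.\end{cases}
\end{equation}
\end{result}

For a shell well inside the Hubble radius, the second condition is approximately $p\le-bHR$.

\subsection{Formation of the universal horizon}\label{sec:UH}

Assume from now on that $R$ is bounded. Then $p$ is bounded too, and \eqref{pt} holds at late times. Therefore
\begin{equation}\label{intn}
\int_{t_0}^\infty n\,dt<\infty\,,
\end{equation}
so the shell experiences only a finite proper time. The right hand sides of \eqref{ode} are $O(n+\kappa)$, which is integrable. Hence $R$, $p$, $C$ and $M$ have limits, which we denote by a subscript $\infty$. Moreover $m\to M_\infty$, which is positive by \eqref{mlower}.

Since $m$, $C$ and $J=C_t$ are bounded, $W=\Gamma^2[1+O(1/r)]$ uniformly in time. Equation \eqref{Nout} then gives $N=1+O(1/r)$, also uniformly. We fix $r_1$, larger than $R$ and $4m$ at all times, such that $N\ge1/2$ for $r\ge r_1$. We define $L(t)$ as before.

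\paragraph{The leaves develop a cylinder.}
First, $L\to\infty$. If $L$ were bounded along a sequence of times tending to infinity, the limiting profile would cross $r_1$, and $L$ would be bounded at all times. On $[0,L]$ the lapse solves a linear equation with bounded coefficients and source $3\kappa$, with initial data that are $O(n+\kappa)$. We would then have $1/2\le N(t,L)\le B(n+\kappa)$, contradicting \eqref{intn}.

The limiting profile is therefore confined to $[r_{\min},r_1]$ for all $l\ge0$. The function $F_\infty=r-2M_\infty+C_\infty^2/r^3$ is convex, so as in section \ref{sec:ext} this is possible only if the profile tends to a double root. Solving $F_\infty=\partial_rF_\infty=0$ gives $r=3M_\infty/2$ and $C_\infty^2=27M_\infty^4/16$.

The sign of $C_\infty$ follows from \eqref{L}. If $C_\infty>0$, then at late times $k_\parallel<0$ on $[0,L]$ and $k_\perp>0$ at $r_1$. This gives $L_t\le n$, so $L$ would be bounded. Hence
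\begin{equation}\label{Cinf}
C_\infty=-\frac{3\sqrt3}{4}M_\infty^2\,.
\end{equation}
Now the integral in \eqref{L} is positive at late times, and the last term exceeds a positive constant because $N(t,L)\ge1/2$. Thus $L_t\ge\delta-n$, and
\begin{equation}\label{Lgrow}
L\ge\delta t-B\,.
\end{equation}

\paragraph{The lapse collapses.}
At late times $V\ge V_0>0$ on $[0,L]$, for a constant $V_0$. Choose $\omega>0$ such that $\omega^2+2\omega|r'|/r\le V_0$ there, and a constant $A$ exceeding both $3/V_0$ and $R/q$. The function
\[
f=A\kappa+\frac{\cosh\omega l}{\cosh\omega L}
\]
satisfies $\cL f\ge3\kappa$ on $[0,L]$, and $f\ge1\ge N$ at $l=L$. At the shell, \eqref{Nin} and \eqref{Njump} give
\begin{equation}\label{robin}
N'_+-qn=-(1-n)\frac{\kappa R}{s}\ge-\kappa R\ge f'(0)-qf(0)\,.
\end{equation}
It follows that $f-N$ cannot have a negative minimum on $[0,L]$, and so
\begin{equation}\label{Nupper}
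\epsilon\kappa\le N\le A\kappa+2e^{-\omega(L-l)}\qquad(0\le l\le L)\,.
\end{equation}
By \eqref{Lgrow}, on any bounded range of $l\ge0$ the lapse is bounded above and below by multiples of $1/t^2$. The decay is a power law, unlike the exponential decay for maximal slicing \cite{BOM}, because the lapse equation has a source.

\paragraph{The final leaf is regular.}
Relabel the leaves by $T=-H$, so that $t=\infty$ corresponds to $T=0$. The new lapse and shift are $\tilde N=N/H^2$ and $\tilde X=X/H^2$. By \eqref{robin} and \eqref{Nupper}, every sequence of times tending to infinity has a subsequence along which $\tilde N$ converges, uniformly on bounded ranges of $l\ge0$. On the limiting profile, the limit satisfies
\begin{equation}
-\frac{(r^2\tilde N')'}{r^2}+\frac{6C_\infty^2}{r^6}\tilde N=3b,\qquad
\tilde N'(0)=q_\infty\tilde N(0)-bR_\infty,\qquad \epsilon b\le\tilde N\le Ab\,.
\end{equation}
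This problem has only one solution. The difference $d$ of two distinct solutions would have $d'(0)=q_\infty d(0)$ with, say, $d(0)>0$. Then $r^2d'$ would be positive and increasing, and $d$ would be unbounded since $r$ is bounded.

Hence $\tilde N$ converges as $t\to\infty$. In the interior, \eqref{Nin} gives $\tilde N\to\tilde N(0)+\frac b2(R_\infty^2-r^2)$. The shift $\tilde X$ converges by \eqref{rates}. The metric therefore extends continuously and nondegenerately to $T=0$. The curvature components on each side of the shell extend continuously too, since $\dot H=-1/\tilde N$.

The final leaf consists of a flat ball, the shell, and an infinitely long end that approaches a cylinder of radius $3M_\infty/2$. The aether pressure on it is $8\pi P_u=-c_\theta/\tilde N$, which is finite, and is nonzero unless $c_\theta=0$.

\paragraph{The exterior settles down.}
Since $L\to\infty$ and the limiting profile tends to $3M_\infty/2$, at late times the outer, increasing part of the leaf includes any given $r>3M_\infty/2$. There we may use \eqref{Nout}, with $\alpha=0$ and $J=C_t=O(n+\kappa)\to0$. Split the integral of $\kappa xW^{-3/2}$ at a large radius $x_1$. The inner part is $O(\kappa)$ and the outer part is $[1+O(1/x_1)]/\Gamma(x_1)$, so the integral tends to 1. Thus $N^2\to W_\infty$, and the metric tends to
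\begin{equation}\label{static}
ds^2=W_\infty dt^2-\frac{1}{W_\infty}\Big(dr-\frac{C_\infty\sqrt{W_\infty}}{r^2}\,dt\Big)^2-r^2d\Omega^2,
\qquad W_\infty=1-\frac{2M_\infty}{r}+\frac{27M_\infty^4}{16r^4}\,.
\end{equation}
This is the Schwarzschild metric in its limiting maximal slicing \cite{Estabrook}.

An observer at fixed $r>2M_\infty$ thus spends infinite proper time on leaves with $T<0$. A signal cannot travel backward in $T$, however fast it is, so nothing emitted on the final leaf reaches such an observer.

\begin{result}\label{R3}
If $R$ is bounded, the shell tends to a nonzero radius in finite proper time, and $M\to M_\infty>0$. The leaves accumulate on a universal horizon, to which the metric and the curvature off the shell extend continuously. This horizon is a maximal leaf with a cylindrical end of radius $3M_\infty/2$. At every fixed $r>3M_\infty/2$ on the outer part of the leaves, the metric tends to \eqref{static}.
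\end{result}

\subsection{The mass of the black hole}

The indeterminacy described in \cite{JP} is the freedom to choose $C(t)$, which then drives $M$ through \eqref{mass}. We now find the function that the collapse selects.

Let $r_c$ be the point at which $F$ is smallest, and let $F_c=F(r_c)$. We know that $r_c\to3M_\infty/2$ and $F_c\to0$. At late times $\partial_r^2F$ lies between two positive constants on $[r_{\min}/2,r_1]$.

If $F_c>0$, the profile is monotonic and $F\ge F_c+\delta(r-r_c)^2$. If $F_c<0$, the profile stays above the larger root $\bar r$ and passes each radius at most twice. In that case $\partial_rF(\bar r)\ge\delta|F_c|^{1/2}$, so
\[
F\ge\delta|F_c|^{1/2}(r-\bar r)+\delta(r-\bar r)^2\qquad(\bar r\le r\le r_1)\,.
\]
In either case, integrating $dl=\sqrt{r/F}\,|dr|$ gives $L\le B(1+|\ln|F_c||)$. Comparison with \eqref{Lgrow} shows that
\begin{equation}\label{Fc}
|F_c|\le Be^{-\delta t}\,.
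\end{equation}

Regard $F_c$ as a function of $(M,C,H)$. From \eqref{F},
\begin{equation}\label{dF}
-\tfrac12dF_c=dM+(b-1)C\,dH-\Big(H+\frac{C}{r_c^3}\Big)\big(dC+b\,r_c^3\,dH\big)\,.
\end{equation}
The coefficient of $dC$ is nonzero at $(M_\infty,C_\infty,0)$. Near that point the equation $F_c=0$ therefore defines a smooth function $C_*(M,H)$, and \eqref{Fc} gives $C=C_*(M,H)+O(e^{-\delta t})$. By Gronwall's inequality, integrated from $H=0$, the mass differs by $O(e^{-\delta t})$ from the solution of
\begin{equation}\label{attr}
\frac{dM}{dH}=-(b-1)\,C_*(M,H),\qquad M(0)=M_\infty\,.
\end{equation}

This equation can be solved by a quadrature. The conditions $F=\partial_rF=0$, with $C<0$, are parametrized by $r_c$ and a variable $z$ as
\begin{equation}\label{param}
H=\frac{\sinh z}{\sqrt{3b}\,r_c},\qquad C=-\frac{r_c^2\cosh z}{\sqrt3},\qquad
M=\frac{r_c}{3}\Big(2+\sinh^2z-\frac{\sinh z\cosh z}{\sqrt b}\Big)\,.
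\end{equation}
By \eqref{dF}, equation \eqref{attr} is equivalent to $dC=-b\,r_c^3\,dH$. Substituting \eqref{param} separates the variables, and we find
\begin{equation}\label{rc}
r_c=\frac{3M_\infty}{2}\exp\int_0^z\frac{\sqrt b\cosh y-\sinh y}{2\cosh y+\sqrt b\sinh y}\,dy\,.
\end{equation}
As a check, for $b=1$ this gives $r_c=3M_\infty e^z/(2\cosh z+\sinh z)$, and hence $M=M_\infty$, as required in GR.

\begin{result}\label{R4}
If $R$ is bounded, then at late times $C$ and $M$ are the functions of $H=1/t$ given by \eqref{param} and \eqref{rc}, up to errors that decay exponentially in $t$. They depend on the initial data only through $M_\infty$. In particular,
\begin{equation}\label{law}
M=M_\infty\Big[1+\frac{3\sqrt3}{8}\,c_\theta M_\infty H+O(M_\infty^2H^2)\Big]\,.
\end{equation}
\end{result}

The expansion \eqref{law} follows directly from \eqref{attr} and \eqref{Cinf}. As the expansion of the universe slows, the black hole loses mass if $c_\theta>0$ and gains mass if $c_\theta<0$.

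\section{Conclusion}

We have solved the global Cauchy problem for a spherical dust shell in \mmHg, in the regime where the mean curvature depends on time and the theory differs from GR. With a Friedmann boundary condition, the evolution is unique and regular for all cosmic time. A shell that does not escape forms a universal horizon, which answers the question raised in \cite{JP}. The singular leaves found there lie beyond the stage at which the foliation has disconnected from infinity. The mass of the resulting black hole does evolve, but in a determined way, and its late time fractional change is only of order $c_\theta MH$. Shell collapse therefore gives no evidence of a loss of predictability for distant observers.

This does not establish that the theory is viable. We have made no claim about evolution beyond the universal horizon, where the leaves no longer reach the boundary at which the lapse is fixed. Our analysis is confined to spherical symmetry, and so does not address the possible instability of universal horizons to other perturbations \cite{BS}. For smooth matter we have excluded the contraction of a massive body to a point, but not every kind of singularity. A central singularity of zero mass on a leaf reaching infinity would be the natural next threat to examine. It would also be useful to include a cosmological matter background, and to learn whether the mass law \eqref{law} survives when the other couplings are small but nonzero.

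\appendix

\section{Reconstruction of the spacetime}\label{app:A}

Let $(R,p)$ be an admissible solution of \eqref{ode}, with arbitrary $n(t)$. Construct $r$ and $N$ as described in section \ref{sec:collapse}, and set
\[
X=\frac{np}{\gamma}-\int_0^lN\Big(H-\frac{2C}{r^3}\Big)dl\,,
\]
with $C=0$ in the interior. We must verify \eqref{JC} and the second equation in \eqref{rates}. The constraints, the Raychaudhuri equation and the junction conditions then hold by construction.

Write $v=HR+sp/\gamma$, so that $R_t=nv$ and $s_t=\kappa R(nv-HR)/s$. From \eqref{data} and \eqref{ode},
\begin{equation}\label{A1}
m_t+HC_t=\mu\gamma s_t+\mu vp_t+\mu nv\Big(Hp+\frac{\mu}{2R^2}\Big)
=\frac{\mu\gamma\kappa R}{s}(v-HR)=\kappa C\,.
\end{equation}
By \eqref{time}, this is the mass law \eqref{mass}. The same equations give
\begin{equation}\label{A2}
C_t=\mu\Big(\frac{nsp^2}{\gamma}-\gamma RN'_--\frac{n\mu}{2R}\Big)\,.
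\end{equation}

In the interior, \eqref{Nin} gives $sN'_--\kappa Rn+\kappa R=0$, so $J=0$ there, as required. On the outer side of the shell,
\[
r''_+=\kappa R+\frac{\mu s\gamma}{R^2}-\frac{\mu^2}{R^3}\Big(\frac12+2p^2\Big)\,.
\]
Using this with \eqref{data} and \eqref{Njump}, the exterior value of $J$ is
\[
J=-\mu\gamma RN'_-+\mu n\Big(s-\frac{\mu\gamma}{R}\Big)\frac{1+2p^2}{\gamma}
-\mu ns\gamma+\frac{\mu^2n}{R}\Big(\frac12+2p^2\Big)\,,
\]
which simplifies to \eqref{A2}. Thus \eqref{JC} holds.

It remains to show that
\[
D:=r_t-Xr'-NU,\qquad U:=Hr+\frac{C}{r^2}\,,
\]
vanishes. By \eqref{time}, \eqref{A1} and \eqref{JC}, the time derivative of $W$ at fixed $r$ is
\[
W_t=2U\Big(\frac{C_t}{r^2}-\kappa r\Big)=2U(r'N'-r''N)\,.
\]
The definition of $X$ gives $D'=r_t'-Xr''-N'U$, and differentiating $r'^2=W$ in time gives $r'r_t'=W_t/2+r''r_t$. Combining these three relations, we obtain
\begin{equation}\label{A3}
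r'D'=r''D\,.
\end{equation}
Hence $D/r'$ is constant on any interval where $r'\ne0$. The equation for $R_t$ says that $D=0$ on both sides of the shell, so $D$ vanishes in the interior and, if $r'_+\neq0$, in the exterior up to any throat. At a throat $r''>0$, and continuity of $D'$ shows that $D$ vanishes beyond it too.

If the throat is at the shell itself, we need $D'_+=0$. This quantity is a continuous function of $(t,R,p,n)$, and by \eqref{A3} it vanishes whenever $r'_+\ne0$. It therefore vanishes identically.

Finally, with $D=0$ the interior metric can be written as
\[
ds^2=N^2dt^2-\frac{(dr-NHr\,dt)^2}{1+\kappa r^2}-r^2d\Omega^2\,.
\]
Since $N$ is a smooth function of $r^2$, this is regular at the center.

\section{The constraint inequality for smooth matter}\label{app:B}

We prove \eqref{key} under the assumptions of section \ref{sec:other}, adapting the optical scalar method of \cite{MOM94,IMOM}. Let
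\[
\omega_\pm=r'\pm\frac{C}{r^2},\qquad x_\pm=\Gamma(r)-\omega_\pm\,.
\]
The constraints \eqref{mom} and \eqref{ham} give
\[
2r\omega_\pm'=1+3\kappa r^2-\omega_\pm(2\omega_\pm-\omega_\mp)-8\pi r^2(\rho\mp j)\,.
\]
Using $\Gamma'=\kappa rr'/\Gamma$ and $2r'=\omega_++\omega_-$, this becomes
\begin{equation}
2rx_\pm'=\frac{x_\mp}{\Gamma}-x_\pm\Big(3\Gamma+\frac{\kappa r^2}{\Gamma}+x_\mp-2x_\pm\Big)+8\pi r^2(\rho\mp j)\,.
\end{equation}
Since $\rho\ge|j|$, the locally Lipschitz function $x=\min(x_+,x_-)$ satisfies
\begin{equation}\label{B2}
2rx'\ge-gx
\end{equation}
almost everywhere, where $g$ is locally bounded and tends to 2 at the center.

At the center $x=0$. Nearby, \eqref{B2} makes $x$ increasing wherever it is negative, so it cannot become negative. Away from the center, an integrating factor shows that $x\ge0$ is preserved outward. Hence $\omega_\pm\le\Gamma$ everywhere.

The constraints are invariant under $l\to-l$, $j\to-j$, which sends $\omega_\pm$ to $-\omega_\mp$. The function $\min(\Gamma+\omega_+,\Gamma+\omega_-)$ therefore obeys an inequality of the form \eqref{B2} in the inward direction. It is positive at large $r$, so it is nonnegative everywhere. Thus $|\omega_\pm|\le\Gamma$, which is \eqref{key}.

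\end{document}
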